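\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\sH{{\mathscr H}}
\def\kc{{k^\circ}}
\def\kt{{\widetilde k}}
\def\vphi{\varphi}
\def\vt{{\vec t}}
\DeclareMathOperator{\spe}{sp}
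\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\addtocounter{section}{-1}

\begin{document}

\title[Riemann-Hurwitz formula in any dimension]{Riemann-Hurwitz formula for finite morphisms of $p$-adic analytic spaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed complete non-archimedean field of any characteristic. We prove a Riemann-Hurwitz formula for every finite generically \'etale morphism of quasi-smooth strictly $k$-affinoid spaces, in any dimension. The boundary contributes a finite sum of slopes weighted by Chern numbers. No form of semistable reduction is assumed. For algebraic morphisms in characteristic $0$ we also allow arbitrary singularities. As an application, we obtain a Grothendieck-Ogg-Shafarevich formula for local systems on affinoid spaces.
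\end{abstract}

\maketitle

\section{Introduction}

The Riemann-Hurwitz formula (RH formula for short) computes the Euler-Poincar\'e characteristic of a finite cover of a compact Riemann surface from its degree and its ramification indices. Over a non-archimedean field the basic compact spaces are affinoid. They have a boundary, and the boundary contributes. For a finite morphism $\vphi:Y\to X$ of quasi-smooth affinoid curves in characteristic $0$, Bojkovi\'c \cite[\S5.3]{Boj} proved that
\begin{equation}\label{curves}
\chi(Y)=\deg(\vphi)\chi(X)-\sum_{P\in Y(k)}(e_P-1)-\sum_{\vt\in TY}\nu(\vphi,\vt).
\end{equation}
Here $TY$ is the finite set of tangent directions leaving $Y$, and $\nu(\vphi,\vt)$ is the slope of the different along $\vt$. By removing annuli at the open ends, he deduced a formula for all curves with a finite triangulation. Cohen, Temkin and Trushin \cite{CTT} independently obtained such formulas for generically \'etale morphisms in any characteristic. Closely related results are due to Kato \cite{Kat} and Huber \cite{Hub01}, and there is a version for differential equations \cite{BP}. All of them concern curves.

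The aim of this article is to remove the restriction on the dimension. For every finite generically \'etale morphism of connected quasi-smooth affinoid spaces we prove that
\begin{equation}\label{intro}
\chi(Y)=\deg(\vphi)\chi(X)-\Ram(\vphi)-\sum_{\vt}w(\vt)\,\nu(\vphi,\vt)
\end{equation}
(Theorem \ref{RH}). The term $\Ram(\vphi)$ is a Chern number of a cycle lying over the ramification locus, and it vanishes if $\vphi$ is \'etale. The sum is over finitely many rank two points $\vt$ above the boundary. The integer $\nu(\vphi,\vt)$ is the slope along $\vt$ of the logarithmic distance between two points of a fibre of $\vphi$, measured on an alteration of $Y$. The weight $w(\vt)$ is a Chern number of the variety of dimension $\dim Y-1$ attached to $\vt$.

There are two companion results. If $k$ has characteristic $0$ and $\vphi$ is flat and algebraic, then $X$ and $Y$ may be singular, and the formula holds with the Euler integral of $\sum(e_P-1)$ as its ramification term (Theorem \ref{RH sing}). If $X$ and $Y$ have good logarithmic models, as curves do, all the terms can be read from the differential $d\vphi$ (Theorem \ref{RH diff}). In dimension one this last formula is \eqref{curves}, term by term.

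The closest earlier work in higher dimension is that of Kato and Saito \cite{KS08}. They compute $\chi(Y)-\deg(\vphi)\chi(X)$ for \'etale covers of varieties in characteristic $p$. In our setting this accounts for covers of affinoid spaces with good reduction whose reduction is still \'etale. On the analytic side, Fujiwara \cite{Fuj} and Mieda \cite{Mie} proved Lefschetz formulas for maps with no fixed point on the boundary. For deck transformations, that hypothesis excludes the points which carry the terms $\nu$. Over the complex numbers, where such terms do not arise, an RH inequality in higher dimension was recently proved in \cite{AMP}.

A simple example shows what has to be counted. Let $p>0$ be the residue characteristic and let $|p|<|a|<1$. The map
\begin{equation}\label{example}
(x_1,\dots,x_n)\longmapsto(x_1^p-ax_1,\dots,x_n^p-ax_n)
\end{equation}
is a finite \'etale cover of the closed unit polydisc by itself, so the boundary must contribute $p^n-1$. Its reduction is purely inseparable and does not see this number. We recover it in Example \ref{polydisc} from $n$ slopes equal to $p-1$, with weights $1,p,\dots,p^{n-1}$.

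The known proofs for curves rest on semistable reduction, which we cannot use. We interpret $\deg(\vphi)\chi(X)-\chi(Y)$ as the trace of the correspondence $Y\times_XY$ minus the diagonal. We pull this correspondence back to an alteration and intersect it with a logarithmic diagonal. This plan, and the logarithmic products on which it relies, are due to Kato and Saito \cite{KS04,KS08}. The main new step is to show that the intersection number on a compactified \emph{special} fibre equals the trace on the \emph{analytic} space. It uses an action of $\mathbb G_m$ which exists on each boundary stratum of the special fibre. The correspondence need not extend beyond the boundary, so we never have to prolong $\vphi$.

Some limits should be stated. We define $\chi$ by \'etale cohomology; for curves this agrees with the de Rham definition in \cite{Boj}. In dimension at least two the individual terms of \eqref{intro} depend on auxiliary choices, although their sum does not. For compact spaces which are neither affinoid nor algebraic we obtain a formula only by inclusion and exclusion (Remark \ref{general}).

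The article is organized as follows. Section 1 treats reductions of cycles and tangent directions at the boundary. Section 2 constructs projectivizations compatible with $\vphi$. Section 3 introduces frames, which take the place of triangulations. Section 4 contains the cohomological argument. The RH formulas are stated and proved in Section 5, and Section 6 applies them to local systems.

\section{Cycles on compact $k$-analytic spaces}

\subsection{Base field}
Throughout, $k$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value, with valuation ring $\kc$ and residue field $\kt$.

Analytic spaces are strictly $k$-analytic and separated, and we regard them as adic spaces \cite{Hub96}. Thus a compact analytic domain is a quasi-compact open subset. Its closure consists of the specializations of its points, and specializing a point does not change its completed residue field $\sH$. Every nonempty constructible subset contains a $k$-point. We use the same letter for a variety and for its analytification.

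A \emph{model} is a projective $\kc$-scheme $\cP$ of finite presentation. The specialization map $\spe:\cP_\eta\to\cP_s$ from the generic to the special fibre is closed and underlies a morphism of \'etale topoi. For an open subset $U\subset\cP_s$ we put $]U[\,=\spe^{-1}(U)$.

\subsection{Reduction of cycles}
Let $\Gamma\subset\,]U[$ be an irreducible reduced closed analytic subspace of dimension $q$. Its parts over the affine open subsets of $U$ are affinoid. Their rings of power-bounded functions define a flat formal model of $\Gamma$, whose special fibre $\widetilde\Gamma$ is reduced, of pure dimension $q$ and finite over $U$ \cite[6.3.5, 6.4.3]{BGR}.

Each generic point of $\widetilde\Gamma$ is the reduction of a unique point $\zeta\in\Gamma$, which we call a \emph{vertex}. The field $\sH(\zeta)$ has value group $|k^\times|$, and its residue field is the function field of the corresponding component. Let $V_\zeta$ be the normalization, in this residue field, of the closure of $\spe(\zeta)$ in $\cP_s$. It is a projective variety of dimension $q$. We let $\red(\Gamma)$ be the sum of the push-forwards of the cycles $[V_\zeta]$ to $\cP_s$, extend $\red$ linearly to $q$-cycles, and put
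$$
\int_\Gamma\alpha=\deg\big(\alpha\cap\red(\Gamma)\big).
$$
Here $\alpha$ is a polynomial of degree $q$ in Chern classes of vector bundles on $\cP$, or an \'etale cohomology class of degree $2q$ on $\cP_s$.

By the stability theorem \cite[5.3.2]{BGR}, a finite extension of $\sH(\zeta)$ has the same degree as its residue extension. This gives the \emph{projection formula}: if a morphism of models $f$ maps $\Gamma'$ properly onto $\Gamma$ with generic degree $d$, then $f_*\red(\Gamma')=d\red(\Gamma)$. The same holds for finite morphisms of affinoid spaces and cycles on their canonical reductions.

\subsection{Tangent directions at the boundary}
Let $T\Gamma$ be the finite set of prime divisors $\vt$ of the varieties $V_\zeta$ which lie over $\cP_s-U$. Composing $\zeta$ with the valuation of $\vt$ gives a rank two point which lies in the closure of $\Gamma$ but not in $\Gamma$. For an affinoid curve these are the tangent directions in \eqref{curves}.

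Let $L$ be a line bundle on $\cP$ and let $s$ be a nonzero section of $L$ on $\Gamma$. Scale $s$ by a constant so that it has norm one at $\zeta$. It then reduces to a nonzero rational section $s_\zeta$ of $L$ on $V_\zeta$. The \emph{slope} $\ord_\vt(s)$ is the order of $s_\zeta$ along $\vt$.

For a cycle $\Gamma=\sum m_i\Gamma_i$ we put $T\Gamma=\coprod T\Gamma_i$, and $\int_\vt\theta=m_i\deg(\theta\cap[\vt\,])$ for $\vt\in T\Gamma_i$. The next lemma is a form with boundary of the calculus of divisors in \cite{Gub}.

\begin{lemma}\label{stokes}
Let $s$ be a section of $L$ which is nonzero on each component of the $q$-cycle $\Gamma$. For every polynomial $\theta$ of degree $q-1$ in Chern classes,
$$
\int_\Gamma c_1(L)\,\theta=\int_{\dv(s)}\theta+\sum_{\vt\in T\Gamma}\ord_\vt(s)\int_\vt\theta .
$$
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is irreducible and reduced. The left side is $\sum_\zeta\deg(\theta\cap\dv(s_\zeta))$. It therefore suffices to show that, over $U$, the cycle $\sum_\zeta\dv(s_\zeta)$ pushes forward to $\red(\dv s)$. This is a local statement. So let $\Gamma$ be a reduced affinoid space of pure dimension $q$ and let $s$ be a function; we prove the equality on $\widetilde\Gamma$.

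Choose a generic finite linear projection $\widetilde\Gamma\to\A^q$. The finitely many prime divisors occurring on either side then have distinct images, so the equality may be checked after push-forward. Lift the projection to a finite morphism from $\Gamma$ to the polydisc. By stability, push-forward replaces $s$ by its norm on both sides.

On the polydisc we may take $s$ irreducible and, after a change of coordinates, a Weierstrass polynomial in the last variable. Then $s$ is the characteristic polynomial of that variable for the projection of $\dv(s)$ to the polydisc of dimension $q-1$. By stability, $\tilde s$ is the product of its characteristic polynomials in the residue fields of the vertices of $\dv(s)$. This says that $\dv(\tilde s)=\red(\dv s)$.
\end{proof}

\section{Projectivizations of finite morphisms}

\begin{definition}
A \emph{projectivization} of a compact space $Y$ consists of a flat model $\cY$, an effective Cartier divisor $D$ supported on $\cY_s$, and an isomorphism $Y\simeq\,]\cY_s-D[$. For $y\in\cY_\eta$ we put $\rho(y)=|T(y)|^{-1}$, where $T$ is an equation of $D$ at $\spe(y)$. Thus $\rho\geq1$ and $Y=\{\rho=1\}$. Given a finite morphism $\vphi:Y\to X$, the projectivization is \emph{$\vphi$-compatible} if $\rho\circ\pr_1=\rho\circ\pr_2$ on the closure of $Y\times_XY$ in $\cY_\eta\times\cY_\eta$.
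\end{definition}

We call a finite morphism $\vphi:Y\to X$ \emph{algebraic} if it is the base change of a morphism of projective $k$-schemes $\bar\vphi:\bar Y\to\bar X$ to a compact analytic domain $X\subset\bar X$. We call it \emph{affinoid} if $X$ and $Y$ are affinoid.

\begin{proposition}\label{projectivization}
Let $\vphi:Y\to X$ be finite, with $Y$ connected and quasi-smooth. If $\vphi$ is algebraic or affinoid, then $Y$ has a $\vphi$-compatible projectivization with $\cY$ integral.
\end{proposition}
\begin{proof}
Suppose that $\vphi$ is algebraic. By Raynaud's theory, $X=\,]U[$ for an open subset $U$ of the special fibre of some model of $\bar X$. After a blow-up, the complement of $U$ is the support of a Cartier divisor. Pull this divisor back to a model of the component of $\bar Y$ containing $Y$. Then $\rho$ comes from $\bar X$, which gives compatibility.

Suppose that $\vphi$ is affinoid. By Elkik's algebraization theorem \cite[Theorem 3.1.3]{TemA}, $Y$ is the domain $\{\max_j|b_j|\leq1\}$ in a smooth connected affine variety with coordinates $b_1,\dots,b_N$. Let $x_i\in\cO(Y)$ be the pull-backs of the coordinates of a closed embedding of $X$ in a unit polydisc.

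The reduction of $\cO(Y)$ is finite over $\kt[x]$. So each $b_j$ satisfies, up to a topologically nilpotent error, a monic equation with coefficients in $\kc[x]$. If $C\geq1$ bounds the degrees of these coefficients, then
$$
|b_j|\leq\max_i(1,|x_i|)^C\qquad\text{on the closure of }Y.
$$
Choose polynomials $f_i$ in the $b_j$ such that $f_i-x_i$ is topologically nilpotent, and add the functions $f_i^C$ to the list of coordinates. Now $\max_j(1,|b_j|)=\max_i(1,|x_i|)^C$ on the closure of $Y$.

Take the closure of the affine variety in projective space over $\kc$. Blow up the ideal $(X_0,\varpi)$, where $X_0=0$ is the hyperplane at infinity and $0<|\varpi|<1$, and let $D$ be the exceptional divisor. This is a projectivization of $Y$, and $\rho=\max_i(1,|x_i|)^C$ on the closure of $Y$. It is compatible because $x_i\circ\pr_1=x_i\circ\pr_2$ in the completed residue field of each point of $Y\times_XY$.
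\end{proof}

\section{Frames}

\subsection{Logarithmic products}
We use the logarithmic products of \cite[\S4]{KS04}, together with an explicit compactification.

Let $\cZ$ be a flat model whose generic fibre is smooth of pure dimension $n\geq1$. Let $D_0,\dots,D_m$ be effective Cartier divisors on $\cZ$, with local equations $T_i$. Let $K\subset\Z^{m+1}$ be a finite set of \emph{relations}, that is, of vectors $a$ such that $\sum a_iD_i=\dv(c_a)$ for some $c_a\in k^\times$. Then $g_a=c_a^{-1}\prod T_i^{a_i}$ is a unit. Write $a=a^+-a^-$ for the decomposition into positive and negative parts.

Over $\cZ\times\cZ$, whose points we write as $(x,y)$, take the product of the $\P^1$-bundles attached to $\pr_1^*\cO(D_i)\oplus\pr_2^*\cO(D_i)$, with coordinates $[u_i:v_i]$. Let $\cQ$ be the closed subscheme given by
\begin{equation}\label{equations}
v_iT_i(x)=u_iT_i(y),\qquad u^{a^+}v^{a^-}g_a(y)=u^{a^-}v^{a^+}g_a(x)\qquad(0\leq i\leq m,\ a\in K).
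\end{equation}
Away from the $D_i$, its generic fibre is $\cZ_\eta\times\cZ_\eta$. Let $\cQ^\circ$ be the open subscheme where all $u_i$ and $v_i$ are invertible. The equations $x=y$, $u_i=v_i$ define the \emph{logarithmic diagonal} $\Delta\subset\cQ^\circ$. It is isomorphic to $\cZ$ and closed in $\cQ$.

\begin{definition}
These data form a \emph{frame} if $\pr_2:\cQ^\circ\to\cZ$ is smooth. We then write $\cT$ for the normal bundle of $\Delta$, a vector bundle of rank $n$ on $\cZ$. The frame is a \emph{frame of} the compact space $Z$ if $(\cZ,D_0)$ is a projectivization of $Z$ and no $D_i$ meets $Z$. In that case $\cT$ restricts to the tangent bundle on $Z$.
\end{definition}

\begin{lemma}\label{operations}
Each of the following operations turns a frame into a frame.
\begin{itemize}
\item[(i)] Adjoin an effective divisor which is an integer combination of the $D_i$, together with that relation.
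\item[(ii)] For $0\neq c\in\kc$, replace $\cZ$ by the blow-up $\cZ'$ of the ideal $(T_1,c)$. Adjoin the exceptional divisor $F_c$, the divisors $F'=D_1-F_c$ and $F''=\dv(c)-F_c$, and these two relations.
\end{itemize}
The new $\cQ^\circ$ and $\Delta$ are the inverse images of the old ones.
\end{lemma}
\begin{proof}
(i) Over $\cQ^\circ$ the relation determines the new ratio $u/v$ as a unit. The other new equation follows, since the $T_i(y)$ are not zero divisors on $\cQ^\circ$.

(ii) Consider a point over $\cQ^\circ$. If the coordinate $u$ of $F_c$ vanished there, the relations would force the coordinates $v$ of $F'$ and $F''$ to vanish. Then $y\in F'\cap F''$, but this intersection is empty. By symmetry the coordinate $v$ of $F_c$ does not vanish either, so all the new coordinates are invertible.

The ideal $(T_1,c)$ has the same pull-back to $\cQ^\circ$ under both projections. Hence $\pr_1$ lifts to $\cZ'$ on $\cQ^\circ\times_{\pr_2,\cZ}\cZ'$. On each of the two charts of the blow-up, \eqref{equations} determines this lift and the new coordinates uniquely. So the new $\cQ^\circ$ is $\cQ^\circ\times_\cZ\cZ'$.
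\end{proof}

\begin{example}\label{frames}
(a) Let $\cZ$ be strictly semistable, locally \'etale over $T_1\cdots T_j=\varpi$. The divisors defined by the components of $\cZ_s$, with the relation that their sum is $\dv(\varpi)$, form a frame, and $\cT$ is the logarithmic tangent bundle. We may adjoin any sum of components as $D_0$.

(b) Every connected quasi-smooth affinoid curve $Y$ has a frame. Indeed, $Y$ is the complement of finitely many open discs in a smooth projective curve \cite{vdP}. To a strict triangulation of $Y$ add the midpoint of each edge and one type 2 point in each missing disc, and take the resulting semistable model.

For each old edge take the divisor whose valuation grows with slope one from both ends to the midpoint, and vanishes off the corresponding annulus. For each disc take the divisor whose valuation grows with slope one up to the new vertex, and vanishes off the disc. With each such $D$ take also $\dv(c)-D$, where $c$ has the maximal valuation attained by $D$, and the relation between the two. At each node one pair gives coordinates with $TT'=c$, and all other pairs are locally constant. So $\cQ^\circ$ is smooth over the model. We let $D_0$ be the sum of the divisors of the discs.
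\end{example}

\subsection{Existence after an alteration}
We use the following refinement of de Jong's theorem, due to Illusie and Temkin (\cite[Exp.~X, Theorem 3.5]{ILO}, \cite[Theorem 1.2.9]{TemB}). Let $V\to S$ be a dominant projective morphism of integral schemes of finite type over $\Z$, with $S$ affine, and let $W\subsetneq V$ be closed. Then there are projective alterations $V'\to V$ and $S'\to S$ with regular sources, a compatible morphism $V'\to S'$, and strict normal crossings divisors $W'\subset V'$ and $\Sigma\subset S'$, with two properties. The divisor $W'$ is the union of the inverse images of $W$ and $\Sigma$, and $(V',W')\to(S',\Sigma)$ is log smooth.

\begin{proposition}\label{existence}
Let $\cY$ be an integral flat model of relative dimension $n$. Let $D$ and $H$ be effective Cartier divisors on $\cY$, with $D$ supported on $\cY_s$. Assume that $H=0$ or that $k$ has characteristic $0$. Then there are a model $\cZ$ with a frame and a morphism $\pi:\cZ\to\cY$ such that:
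\begin{itemize}
\item[(i)] each component of $\cZ_\eta$ is generically finite and surjective over $\cY_\eta$;
\item[(ii)] $D_0=\pi^*D$ and $D_1=\pi^*H$;
\item[(iii)] on $\cZ_\eta$, the union of the $D_i$ is $\pi^{-1}(H_\eta)$, and it is a strict normal crossings divisor whose local branches are among the $D_i$.
\end{itemize}
\end{proposition}
\begin{proof}
Descend $(\cY,D,H)$ to a flat projective scheme $V$ over the spectrum $S$ of a finitely generated subring of $\kc$. Apply the theorem with $W=D\cup H$. Since $k$ is algebraically closed and $S'\to S$ is proper, $\Spec\kc\to S$ lifts to $S'$.

Let $\cZ$ be the schematic closure of the generic fibre in $V'\times_{S'}\Spec\kc$. This generic fibre is smooth: by log smoothness if $H=0$, and by regularity of $V'$ in characteristic $0$. As divisors take the pull-backs of the components of $W'$. As relations take the multiplicities in the pull-backs of the components of $\Sigma$.

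The equations \eqref{equations} with invertible coordinates define a scheme over $V'\times_{S'}V'$. Give a scheme $y:M\to V'$ the induced log structure. A lift of $y$ to our scheme is the same as a log morphism $x:M\to V'$ over $S'$ which sends each $T_i$ to a unit multiple of $y^*T_i$. This last condition is unaffected by nilpotent thickenings. So log smoothness shows that our scheme is smooth over $V'$.

Its base change to $\cZ$ is flat over $\kc$. Hence its first projection also factors through $\cZ$, and this base change is $\cQ^\circ$. Finally, adjoin $\pi^*D$ and $\pi^*H$ by Lemma \ref{operations}(i).
\end{proof}

\subsection{The collar of the boundary}
Fix a frame of a compact space $Z$. For $r\in|k^\times|$ with $r\geq1$, put $Z_r=\{\rho\leq r\}$. The intersection of the $Z_r$ with $r>1$ is the closure of $Z$. So for $r$ close to $1$ no $D_i$ meets $Z_r$.

Call $I\subset\{0,\dots,m\}$ \emph{mobile} if some $\xi\in\Z^{m+1}$ is supported on $I$, is orthogonal to $K$, and has $\xi_0>0$. Put $D_I=\cZ_s\cap\bigcap_{i\in I}D_i$, and let $D_{\rm mob}\subset D_0$ be the union of the $D_I$ for $I$ mobile.

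\begin{lemma}\label{collar}
For $r>1$ close to $1$ we have $Z_r-Z=Z_r\cap\spe^{-1}(D_{\rm mob})$.
\end{lemma}
\begin{proof}
Let $y,y'$ be $k$-points of $Z_r$ which specialize into $D_i$ for the same set $I$ of indices. The real vector $(\log|T_i(y)|-\log|T_i(y')|)_i$ is supported on $I$ and orthogonal to $K$. If $I$ is not mobile, it follows that $\rho(y)=\rho(y')$.

So $\rho$ takes finitely many values on the $k$-points of $Z_r-\spe^{-1}(D_{\rm mob})$. After decreasing $r$, the only such value is $1$. The constructible set $(Z_r-Z)-\spe^{-1}(D_{\rm mob})$ then has no $k$-point, so it is empty.
\end{proof}

Consider the following subsets of $\cQ_s$:
$$
A=\{u_0\neq0\},\qquad B=A\cap\pr_2^{-1}(D_{\rm mob}),\qquad B_0=B\cap\{v_0=0\}.
$$
Fix a prime $\ell$ invertible in $\kt$ and put $\Lambda=\Z/\ell^h\Z$. We omit Tate twists.

\begin{lemma}\label{contraction}
The restriction $R\Gamma(B,\Lambda)\to R\Gamma(B_0,\Lambda)$ is an isomorphism.
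\end{lemma}
\begin{proof}
The closed subsets $B_I=A\cap\pr_2^{-1}(D_I)$, for $I$ mobile, cover $B$, and their intersections have the same form. By Mayer-Vietoris it suffices to treat one $B_I$.

Choose $\xi$ as in the definition, and let $t\in\mathbb G_m$ act by $[u_i:v_i]\mapsto[u_i:t^{\xi_i}v_i]$. On $B_I$ the first equation in \eqref{equations} reads $v_iT_i(x)=0$ for $i\in I$, so it is preserved. The second is preserved because $\xi$ is orthogonal to $K$. Thus $\mathbb G_m$ acts on $B_I$.

The coordinate $v_0/u_0$ defines a proper morphism $f$ from $B_I$ to a line bundle over $\cZ_s\times D_I$. It is equivariant for the action of weight $\xi_0>0$. An equivariant constructible complex on a line bundle has the same cohomology as its restriction to the zero section (\cite[Lemme 6.1]{Ver}, \cite[Proposition 1]{Spr}). Apply this to $Rf_*\Lambda$ and use proper base change.
\end{proof}

\section{\'Etale cohomology of framed spaces}

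\subsection{Euler-Poincar\'e characteristic}
We use Huber's cohomology with compact support and put
$$
\chi(W)=\sum_i(-1)^i\dim H^i_c(W,\F_\ell).
$$
Let $f$ be smooth, separated and quasi-compact, of relative dimension $n$. Then the sheaves $R^if_!\Lambda$ are constructible, their stalks at $k$-points are the cohomology groups of the fibres, and $Rf_!$ has right adjoint $f^*[2n]$ \cite[\S5.4, Theorems 6.2.2 and 7.5.3]{Hub96}.

In particular, for $Z$ compact and quasi-smooth of pure dimension $n$, the complex $C_Z=R\Gamma_c(Z,\Lambda)$ is perfect of rank $\chi(Z)$, with dual $R\Gamma(Z,\Lambda)[2n]$. The complement of $j$ disjoint open discs in a projective curve of genus $g$ has $\chi=2-2g-j$, as in \cite[\S4]{Boj}.

For the rest of this section we fix a frame of $Z$.

\begin{lemma}\label{overconvergence}
The map $C_Z\to C_{Z_r}$ is an isomorphism for all $r$ close enough to $1$.
\end{lemma}
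\begin{proof}
Let $f$ be the projection of $\{(z,a):\rho(z)\leq|a|\leq r_0\}$ to the annulus $1\leq|a|\leq r_0$. The sheaves $R^if_!\Lambda$ are locally constant on a constructible set containing the rank two point $|a|=1^+$. Hence they are locally constant on some annulus $1<|a|<r_1$.

Let $1<r<r'<r_1$. On the connected annulus $r\leq|a|\leq r'$ there is a natural map from the constant sheaf $H^i_c(Z_r,\Lambda)$ to $R^if_!\Lambda$. It is bijective at the $k$-points with $|a|=r$, hence everywhere. So $C_{Z_r}\simeq C_{Z_{r'}}$, and by duality $H^i(Z_{r'},\Lambda)\simeq H^i(Z_r,\Lambda)$. The direct limit of these groups as $r\to1$ is $H^i(Z,\Lambda)$, because constant sheaves are overconvergent \cite[\S8.2]{Hub96}. Now dualize again.
\end{proof}

\subsection{Traces of correspondences}
Let $S\subset Z\times Z$ be a closed analytic subspace whose two projections are proper. A class $\alpha\in H^{2n}_S(Z\times Z,\Lambda)$ acts on $C_Z$ by $b\mapsto\pr_{1*}(\alpha\cup\pr_2^*b)$. We write $\Tr(\alpha)\in\Lambda$ for the trace of this action.

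Let $U\subset\cQ_s$ be the part over $(\cZ_s-D_0)^2$, so that $]U[\,=Z\times Z$. As a section of a smooth morphism, $\Delta$ has a fundamental class $\delta\in H^{2n}_\Delta(\cQ,\Lambda)$, compatible with base change.

\begin{proposition}\label{trace}
Assume that $\rho\circ\pr_1=\rho\circ\pr_2$ on the closure of $S$. Then every $n$-cycle $\Gamma$ on $S$ satisfies
$$
\Tr(\cl\Gamma)=\int_\Gamma\delta .
$$
\end{proposition}
\begin{proof}
We may assume that $\Gamma$ is irreducible and reduced. Fix $r>1$ as in Lemmas \ref{collar} and \ref{overconvergence}. Let $j:Z\to Z_r$ be the inclusion and put $\cJ=\pr_2^*j_!\Lambda$. Consider the quasi-compact open subsets
$$
N=Z\times Z_r\ \subset\ M=\{\rho(x)\leq\rho(y)\leq r\}\ \subset\ Z_r\times Z_r .
$$
On $M$, the sheaf $\cJ$ is the extension by zero of $\Lambda$ from $Z\times Z$. The closure of $\Gamma$ in $\cQ_\eta$ lies in $M$. So a class in $H^{2n}(M,\cJ)$ restricts to $H^{2n}_c(\Gamma,\Lambda)$, where we can apply the trace map $\Tr_\Gamma$.

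\emph{Step 1: the K\"unneth class.} The fibres of our three spaces over a $k$-point $y\in Z_r$ are $Z\subset Z_{\rho(y)}\subset Z_r$. By Lemma \ref{overconvergence}, the maps between the three complexes $R\pr_{2!}\Lambda$ are isomorphisms at $k$-points. Their cones are constructible, so they vanish. By duality, restriction gives isomorphisms
\begin{equation}\label{restriction}
H^{2n}(Z_r\times Z_r,\cJ)\simeq H^{2n}(M,\cJ)\simeq H^{2n}(N,\cJ)=\operatorname{End}(C_Z).
\end{equation}
The last equality uses $R\Gamma(Z_r,j_!\Lambda)=C_Z$.

The diagonal $\Delta_Z$ is closed in $N$, and its class corresponds to the identity of $C_Z$. Let $\kappa\in H^{2n}(Z_r\times Z_r,\cJ)$ be the extension of this class. It is the image of the canonical element of
$$
C_Z^\vee\otimes^L C_Z=R\Gamma(Z_r,\Lambda)[2n]\otimes^L R\Gamma(Z_r,j_!\Lambda)
$$
under the external product. The action of $\cl\Gamma$ corresponds to the pairing $(a,b)\mapsto\Tr_\Gamma(\pr_1^*a\cup\pr_2^*b)$. Therefore
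$$
\Tr(\cl\Gamma)=\Tr_\Gamma(\kappa|_\Gamma).
$$

\emph{Step 2: on $M$, the class $\kappa$ comes from the special fibre.} Since $\Delta$ does not meet $B_0$, the class $\delta$ defines an element of the relative cohomology group $H^{2n}(A,B_0)$. By Lemma \ref{contraction} it lifts uniquely to a class $\lambda\in H^{2n}(A,B)$.

On $Z_r\times Z_r$ we have $|v_0/u_0|=\rho(x)/\rho(y)$, so $M$ specializes into $A$. By Lemma \ref{collar}, the inverse image of $A-B$ in $M$ is $Z\times Z$. Thus $\spe^*\lambda\in H^{2n}(M,\cJ)$.

In $N$, the sets $B$ and $B_0$ have the same inverse image, namely $Z\times(Z_r-Z)$. So the restriction of $\spe^*\lambda$ to $N$ is given by the class $\spe^*\delta$ with supports in $\spe^{-1}(\Delta_s)$. As $\delta$ is defined on $\cQ$, this class is the image of the restriction of $\delta$ to the generic fibre, which is $\cl(\Delta_Z)$. By \eqref{restriction} we conclude that $\spe^*\lambda=\kappa|_M$.

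\emph{Step 3: integration.} Put $G=\spe(\Gamma)$. Its closure $\bar G$ is the specialization of the closure of $\Gamma$. Hence $\bar G\subset A$ and $\bar G\cap B=\bar G-G$. So $\lambda$ restricts to a class in $H^{2n}_c(G,\Lambda)$ whose image in $H^{2n}(\bar G,\Lambda)$ is $\delta$. It remains to show that
$$
\Tr_\Gamma(\spe^*\beta)=\deg(\beta\cap\red(\Gamma))\qquad\text{for all }\beta\in H^{2n}_c(G,\Lambda).
$$

This group is generated by the classes of general closed points $g$. We may assume that $G$ is smooth at $g$ and that the formal model of $\Gamma$ is smooth above $g$. Lift a system of parameters of $G$ at $g$ to functions $t_1,\dots,t_n$ on $\cQ$ near $g$. The class of $g$ is the product of the classes of the divisors $t_i=0$. So its pull-back is the class of the zero scheme of the $t_i$ in $\Gamma\cap\spe^{-1}(g)$.

On the formal model this zero scheme is finite and flat over $\kc$. Its length is therefore that of the fibre of $\widetilde\Gamma$ over $g$. This length is the multiplicity in $\red(\Gamma)$ of the component through $g$, as required.
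\end{proof}

\begin{corollary}\label{GB}
For every frame of $Z$ we have $\chi(Z)=\int_Zc_n(\cT)$.
\end{corollary}
\begin{proof}
Take $\Gamma=\Delta_Z$. The restriction of $\delta$ to $\Delta$ is $c_n(\cT)$, so the two integers are congruent modulo $\ell^h$ for every $h$.
\end{proof}

\section{Riemann-Hurwitz formula}

\subsection{The terms $\nu(\vphi,\vt)$ and $w(\vt)$}

\subsubsection{Quasi-smooth spaces}\label{terms}
Let $\vphi:Y\to X$ be a finite generically \'etale morphism of connected compact quasi-smooth spaces of dimension $n\geq1$. Assume that it is affinoid or algebraic. It is flat, and
$$
[Y\times_XY]=[\Delta_Y]+R,
$$
where $R$ is an effective $n$-cycle which meets $\Delta_Y$ only over the ramification locus.

Choose a $\vphi$-compatible projectivization (Proposition \ref{projectivization}) and apply Proposition \ref{existence} with $H=0$. We get a frame of $Z=\pi^{-1}(Y)$. Let $e$ be the generic degree of $\pi$.

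Let $\Gamma$ be an $n$-cycle on $Z\times Z$, supported over $R$, which represents the Gysin pull-back $(\pi\times\pi)^!R$ \cite[\S\S6.6, 20.1]{Ful}. In the affinoid case this makes sense because $Z\times Z$ is the analytification of a regular projective scheme over the regular ring $\cO(Y\times Y)$. In the algebraic case we pull back over Zariski open subsets on which $\bar\vphi$ is a finite morphism of smooth varieties.

No component of $\Gamma$ lies in the diagonal. Blow up $\Delta$ in $\cQ$. Let $E$ be the exceptional divisor, $1_E$ the canonical section of $\cO(E)$, and $\widehat\Gamma$ the strict transform of $\Gamma$. Pulling back $\cT$ by $\pr_2$, put
$$
\theta=\sum_{j=0}^{n-1}(-1)^jc_{n-1-j}(\cT)\,c_1(\cO(E))^j .
$$

\begin{definition}\label{def terms}
We put $T(\vphi)=T\widehat\Gamma$ and, for $\vt\in T(\vphi)$,
$$
\nu(\vphi,\vt)=\ord_\vt(1_E),\qquad w(\vt)=\frac1e\int_\vt\theta,\qquad
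\Ram(\vphi)=\frac1e\int_{E\cdot\widehat\Gamma}\theta .
$$
Here $E\cdot\widehat\Gamma$ is the divisor of $1_E$ on the analytic cycle $\widehat\Gamma$.
\end{definition}

The cycle $E\cdot\widehat\Gamma$ lies over the ramification locus, and each $\vt$ lies over the boundary of $Y$. At a point $(x,y)$ specializing into $\Delta$, the norm of $1_E$ is the maximum of the numbers $|T_i(x)/T_i(y)-1|$ and $|f(x)-f(y)|$, where $f$ runs through affine coordinates of $\cZ$. This is the logarithmic distance mentioned in the introduction.

\subsubsection{Singular spaces}\label{terms sing}
Let $k$ have characteristic $0$ and let $\vphi:Y\to X$ be any algebraic finite morphism. Choose a Zariski open subset of $\bar X$ which contains $X$ and over which $\bar\vphi$ is finite. Stratify it by smooth connected subvarieties $X_\alpha$ such that $\bar\vphi^{-1}(X_\alpha)_{\rm red}\to X_\alpha$ is \'etale. For a function $f$ with constant value $f_\alpha$ on $X_\alpha(k)$, put
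$$
\int_Xf\,d\chi=\sum_\alpha f_\alpha\,\chi(X\cap X_\alpha).
$$

Let $X^\circ$ be a stratum of dimension $n>0$, and let $Y^\circ$ be a connected component of its reduced inverse image. By Hironaka's theorem, $X^\circ$ is the complement of a strict normal crossings divisor in a smooth projective variety $X^+$ mapping to $\bar X$. Let $Y^+$ be the normalization of $X^+$ in $Y^\circ$.

Choose flat models $\cY\to\cX$ of $Y^+\to X^+$ and effective Cartier divisors $D,H$ on $\cX$ such that $(\cX,D)$ is a projectivization of the inverse image of $X$ and $H_\eta=X^+-X^\circ$. Apply Proposition \ref{existence} to their pull-backs to $\cY$.

Form the cycle $(\pi\times\pi)^!R$ for the \'etale cover $Y^\circ\to X^\circ$, and take its Zariski closure in $\cQ_\eta$. Let $\Gamma$ be the part of this closure in $]U[$, where $U\subset\cQ_s$ is again the part over $(\cZ_s-D_0)^2$. Definition \ref{def terms} now gives directions $\vt$ and numbers $\nu(\vphi,\vt)$ and $w(\vt)$. We let $T(\vphi)$ be the set of all these directions, for all pairs $(X^\circ,Y^\circ)$. They lie over the boundary of $X$ in $\bar X$.

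\subsubsection{Framed spaces}\label{terms diff}
Let $\vphi:Y\to X$ be a finite generically \'etale morphism of connected spaces of dimension $n$, each given with a frame. No relation between the two frames is required. Let $\cP$ be the product of the bundles of full flags of $\cT_Y$ and $\cT_X$.

Choose a meromorphic full flag in the tangent bundle of $Y$. The differential $d\vphi$ carries it to a meromorphic flag in $\vphi^*\cT_X$. The closure of the graph of this pair of flags, in the part of $\cP_\eta$ over $Y\times X$, is a proper modification $Y'$ of $Y$.

Let $L_i$ and $L_i'$ be the graded pieces of the two universal flags. On $Y'$ the differential induces nonzero maps $s_i:L_i\to L_i'$, whose product is the Jacobian determinant. Put
$$
\theta_i=\prod_{j<i}c_1(L_j)\prod_{j>i}c_1(L_j').
$$

\subsection{The main theorems}
Each statement holds for all choices made above.

\begin{theorem}\label{RH}
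Let $\vphi:Y\to X$ be a finite generically \'etale morphism of connected compact quasi-smooth spaces of dimension $n\geq1$, which is affinoid or algebraic. With the notation of \ref{terms},
$$
\chi(Y)=\deg(\vphi)\chi(X)-\Ram(\vphi)-\sum_{\vt\in T(\vphi)}w(\vt)\,\nu(\vphi,\vt).
$$
If $\vphi$ is \'etale, then $\Ram(\vphi)=0$.
\end{theorem}

\begin{theorem}\label{RH sing}
Let $k$ have characteristic $0$, and let $\vphi:Y\to X$ be an algebraic finite morphism of compact spaces with arbitrary singularities. With the notation of \ref{terms sing},
$$
\chi(Y)=\int_X\#\vphi^{-1}(x)\,d\chi-\sum_{\vt\in T(\vphi)}w(\vt)\,\nu(\vphi,\vt).
$$
In particular, if $\vphi$ is flat of constant degree and $e_P$ is the length of its fibre at $P$, then
$$
\chi(Y)=\deg(\vphi)\chi(X)-\int_X\sum_{P\in\vphi^{-1}(x)}(e_P-1)\,d\chi-\sum_{\vt\in T(\vphi)}w(\vt)\,\nu(\vphi,\vt).
$$
\end{theorem}

\begin{theorem}\label{RH diff}
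Let $\vphi:Y\to X$ be a finite generically \'etale morphism of connected framed spaces of dimension $n$. With the notation of \ref{terms diff},
$$
\chi(Y)=\deg(\vphi)\chi(X)-\sum_{i=1}^n\int_{\dv(s_i)}\theta_i-\sum_{\vt\in TY'}\sum_{i=1}^n\ord_\vt(s_i)\int_\vt\theta_i .
$$
\end{theorem}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{RH}]
Put $d=\deg(\vphi)$, $\psi=\vphi\circ\pi$ and $S=Z\times_XZ$. Both projections of $S$ are proper. Since the projectivization is $\vphi$-compatible, $S$ satisfies the hypothesis of Proposition \ref{trace}.

Cycle classes with supports commute with Gysin pull-back between regular schemes. As for varieties \cite[Ch.~19]{Ful}, this follows from deformation to the normal cone and purity \cite[Exp.~XVI]{ILO}. They also commute with analytification, as one checks on the smooth locus of a cycle. Hence, in $H^{2n}_S(Z\times Z,\Lambda)$,
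$$
\cl\Gamma=(\psi\times\psi)^*\cl(\Delta_X)-(\pi\times\pi)^*\cl(\Delta_Y).
$$
By the projection formula the first class on the right acts on $C_Z$ as $\psi^*\psi_*$. Its trace equals that of $\psi_*\psi^*=ed$ on $C_X$, which is $ed\,\chi(X)$. In the same way the second class has trace $e\,\chi(Y)$. Proposition \ref{trace} therefore gives
\begin{equation}\label{defect}
e\big(d\chi(X)-\chi(Y)\big)=\int_\Gamma\delta\qquad\text{in }\Lambda.
\end{equation}

The excess bundle of the blow-up is $\cT/\cO(E)$ on $E$, and its top Chern class is the restriction of $\theta$. By the excess intersection formula (\cite[\S6.3]{Ful}, \cite[Exp.~XVI, \S2.3]{ILO}), $\delta$ pulls back to $c_1(\cO(E))\,\theta$. The projection formula for $\widehat\Gamma\to\Gamma$ and Lemma \ref{stokes} give
\begin{equation}\label{split}
\int_\Gamma\delta=\int_{E\cdot\widehat\Gamma}\theta+\sum_{\vt\in T\widehat\Gamma}\ord_\vt(1_E)\int_\vt\theta\qquad\text{in }\Lambda.
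\end{equation}
The left side of \eqref{defect} and the right side of \eqref{split} are integers independent of $h$. They are congruent modulo every $\ell^h$, so they are equal. Divide by $e$.

If $\vphi$ is \'etale, then $\Gamma$ does not meet the diagonal, so $E\cdot\widehat\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RH sing}]
By additivity of $\chi$ it suffices to prove that, for each cover $Y^\circ\to X^\circ$ of degree $d$ in \ref{terms sing}, the difference $d\chi(X\cap X^\circ)-\chi(Y\cap Y^\circ)$ is the sum of the corresponding terms $w(\vt)\nu(\vphi,\vt)$.

For $0\neq c\in\kc$, let $X_c\subset X\cap X^\circ$ be the compact domain where a local equation of $H$ has absolute value at least $|c|$. Let $Y_c\subset Y^+$ and $Z_c\subset\cZ_\eta$ be its inverse images.

In characteristic $0$, for a function $f$ on a compact space, the map $H^*_c(\{|f|\geq\epsilon\},\F_\ell)\to H^*_c(\{f\neq0\},\F_\ell)$ is bijective for small $\epsilon$ \cite[Theorem 2.5 and Corollary 2.7]{Hub98}. So by Mayer-Vietoris we can choose $|c|$ so small that
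$$
\chi(X_c)=\chi(X\cap X^\circ),\qquad\chi(Y_c)=\chi(Y\cap Y^\circ).
$$
The finitely many vertices of $\Gamma$ lie on no nowhere dense analytic subset of their components. We may therefore also assume that they lie in $Z_c\times Z_c$.

Apply Lemma \ref{operations}(ii) to $c$ and to some $c'$ with $0<|c'|<|c|$. Then adjoin $D_0+F_{c'}-F_c$ as the new distinguished divisor. This is a frame of $Z_c$, and its function $\rho$ comes from $X^+$. So the proof of \eqref{defect} applies to $Y_c\to X_c$ and to the restriction of $\Gamma$ to $Z_c\times Z_c$.

By Lemma \ref{operations}, the new class $\delta$ is the pull-back of the old one. Each old vertex is a new vertex, with the same residue field. For every other new vertex $\zeta$, the image of $V_\zeta$ in the old $\cQ_s$ has dimension less than $n$. Hence the new integral equals the old one, and
$$
e\big(d\chi(X_c)-\chi(Y_c)\big)=\int_\Gamma\delta\qquad\text{in }\Lambda.
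$$
Formula \eqref{split} holds for $\Gamma$ with the same proof. So it remains to show that $\Gamma$ does not meet $\Delta$ in the generic fibre.

Suppose that it does. Then there is a $k[[\tau]]$-point of $\cQ^\circ$ whose closed point is on $\Delta$ and whose generic point lies over $R$. This is a pair of arcs $z,z'$ in $\cZ_\eta$ with the same origin and with $T_i(z)/T_i(z')\equiv1\pmod\tau$ for all $i$. They have the same image in $X^+$, and $\pi z\neq\pi z'$.

Choose coordinates $x_j$ on $X^+$ at the image of the origin, adapted to $H_\eta$. By Abhyankar's lemma, the completed local ring of $Y^+$ is generated over that of $X^+$ by monomials $f$ in roots of those $x_j$ which define $H_\eta$. For such an $f$, the ratio $f(\pi z)/f(\pi z')$ is a root of unity. By Proposition \ref{existence}(iii), $\pi^*f$ is a unit times a monomial in the $T_i$, so this ratio is also congruent to $1$ modulo $\tau$. It therefore equals $1$. Thus $\pi z=\pi z'$, a contradiction.

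The second formula follows from the first, since $\sum_{P\in\vphi^{-1}(x)}(e_P-1)=\deg(\vphi)-\#\vphi^{-1}(x)$ when $\vphi$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RH diff}]
By Corollary \ref{GB} and the projection formula,
$$
\deg(\vphi)\chi(X)-\chi(Y)=\int_{Y'}\Big(\prod_ic_1(L_i')-\prod_ic_1(L_i)\Big)=\sum_{i=1}^n\int_{Y'}c_1(L_i'\otimes L_i^{-1})\,\theta_i .
$$
Apply Lemma \ref{stokes} to the sections $s_i$.
\end{proof}

\begin{remark}\label{general}
Let $\vphi:Y\to X$ be any finite generically \'etale morphism of connected compact quasi-smooth spaces, and cover $X$ by finitely many affinoid domains. Their intersections are affinoid. By Mayer-Vietoris, $\deg(\vphi)\chi(X)-\chi(Y)$ is the alternating sum of the same quantities over these intersections, and Theorem \ref{RH} computes each of them. The directions which occur lie over the boundaries of the pieces. We have not proved that they can be confined to the boundary of $X$ in this generality.
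\end{remark}

\subsection{Curves and polydiscs}

\begin{example}
Let $X$ and $Y$ be connected quasi-smooth affinoid curves in characteristic $0$, framed as in Example \ref{frames}(b). In Theorem \ref{RH diff} we have $Y'=Y$, $\theta_1=1$ and $s_1=d\vphi$. The first sum is $\sum_P(e_P-1)$.

Let $T$ and $S$ be coordinates on the missing discs at $\vt\in TY$ and at its image. There the bundles $\cT_Y$ and $\cT_X$ are generated by $T\partial_T$ and $S\partial_S$, so $s_1=(T/S)\,dS/dT$. If $S$ and $dS/dT$ have orders $d$ and $\sigma$ along $\vt$, then $\ord_\vt(s_1)=\sigma-d+1$. This is the definition of $\nu(\vphi,\vt)$ in \cite{Boj}, and we recover \eqref{curves}.
\end{example}

\begin{example}\label{polydisc}
Consider the cover \eqref{example}. Frame both polydiscs by the strictly semistable blow-up of $\P^n_\kc$ along $(X_0,\varpi)$, and use the coordinate flag. There is one vertex, with $V_\zeta=\P^n$, and one direction $\vt$, the hyperplane at infinity.

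On $V_\zeta$ we have $\cT_Y=\bigoplus_i\cO(\vt\,)\,\partial/\partial x_i$, so $L_i=\cO(\vt\,)$ and $L_i'=\cO(p\vt\,)$. The section $s_i=px_i^{p-1}-a$ is a unit with constant reduction. Hence $\ord_\vt(s_i)=p-1$ and $\int_\vt\theta_i=p^{n-i}$. Theorem \ref{RH diff} reads
$$
1=p^n-(p-1)(1+p+\dots+p^{n-1}).
$$
\end{example}

\section{Euler-Poincar\'e characteristic of local systems}

We finish with a Grothendieck-Ogg-Shafarevich formula. For curves such a formula is due to Huber \cite{Hub01}. The passage from traces to Brauer characters is the usual one, as in \cite[\S4]{KS08}.

Let $X$ be a connected quasi-smooth affinoid space of dimension $n\geq1$, and let $\cF$ be a local system of finite-dimensional $\F_\ell$-vector spaces on $X$. Choose a connected finite \'etale Galois cover $\vphi:Y\to X$, with group $G$, which trivializes $\cF$. Let $\beta$ be the Brauer character of the corresponding representation of $G$.

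The cycle $R$ is the disjoint sum of the graphs of the elements $\sigma\neq1$ of $G$. Accordingly $\Gamma=\sum_{\sigma\neq1}\Gamma_\sigma$, and we put
$$
s(\sigma)=\sum_{\vt\in T\widehat\Gamma_\sigma}w(\vt)\,\nu(\vphi,\vt).
$$

\begin{corollary}
The Euler-Poincar\'e characteristic of $R\Gamma_c(X,\cF)$ is
$$
\chi(X,\cF)=\rk(\cF)\,\chi(X)-\frac1{|G|}\sum_\sigma s(\sigma)\big(\rk(\cF)-\beta(\sigma)\big),
$$
where $\sigma$ runs through the nontrivial elements of $G$ of order prime to $\ell$.
\end{corollary}
\begin{proof}
The class of $\Gamma_\sigma$ acts on $C_Z$ as $\pi^*\sigma^*\pi_*$. So the proof of Theorem \ref{RH} shows that the trace of $\sigma\neq1$ on $C=R\varprojlim_hR\Gamma_c(Y,\Z/\ell^h\Z)$ is $s(\sigma)$. The trace of $1$ is $\chi(Y)=|G|\chi(X)-\sum_{\sigma\neq1}s(\sigma)$.

Since $\vphi$ is \'etale, $C$ is a perfect complex of $\Z_\ell[G]$-modules. Its derived tensor product with the representation is $R\Gamma_c(X,\cF)$. The character of such a complex vanishes on elements of order divisible by $\ell$, and its scalar product with $\beta$ is the Euler-Poincar\'e characteristic of the tensor product \cite[\S18]{Ser}. Substituting the traces above gives the formula.
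\end{proof}

\end{document}
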